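\documentclass[prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks

\begin{document}

\title{An analytic chiral critical surface for back-reacted holographic QCD with 2+1 flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Columbia plot of the back-reacted Einstein--Maxwell--Dilaton--flavor model is known numerically, for fitted couplings and at zero density. We determine its light-quark corner analytically, for general coupling functions and at finite baryon chemical potential. For a determinant coupling of any nonzero strength, the massless three-flavor transition is never continuous. For a weak determinant coupling, and under stated stability conditions, we obtain the critical surface in $(m_l,m_s,\mu_B)$ with $m_l\le m_s$ in closed form. Back-reaction of any strength affects its shape through a single number. The two intercepts obey the parameter-free bound $3<m_s^{\rm end}/m_c<7.32$, and their ratio is $(11+\sqrt{13})/2$ in the probe limit. Strong attractive back-reaction removes the tricritical point and joins the corner to the line of finite-density critical endpoints.
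\end{abstract}

\maketitle

\textit{Introduction}. The order of the thermal transition in QCD depends on the quark masses and on the baryon chemical potential $\mu_B$. At $\mu_B=0$ this dependence is summarized by the Columbia plot~\cite{Brown}. In its traditional form~\cite{PW}, a first-order corner surrounds the three-flavor chiral limit. The boundary of the corner crosses the diagonal $m_l\equiv m_{u,d}=m_s$ at a mass $m_c$ and ends on the axis $m_l=0$ at a strange mass $m_s^{\rm end}$, usually taken to be tricritical. As $\mu_B$ varies, this boundary sweeps out the chiral critical surface~\cite{dFP}.

Lattice QCD indicates that the corner is small or absent. Simulations with improved staggered quarks at $N_\tau=6$ give $m_c\lesssim m_s^{\rm phy}/270$~\cite{Ding}, and extrapolations toward the continuum are compatible with a second-order chiral limit~\cite{Cuteri}. A small corner is therefore the case of most interest, and it is also the hardest to resolve numerically.

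Holographic Columbia plots were first computed in soft-wall models with probe flavors~\cite{LiHuang,FWZ,Chen}, also at finite density~\cite{Bartz}. Shen \textit{et al.}~\cite{Shen,Shen2} included the full back-reaction in an Einstein--Maxwell--Dilaton--flavor (EMDf) model calibrated to the lattice. Reference~\cite{Shen} reports $m_c=0.785$~MeV and $m_s^{\rm end}=21.2$~MeV at $\mu_B=0$, and a critical endpoint (CEP) at physical masses. The most recent probe studies find that the corner depends on the anomaly profile, and in some cases detect no corner~\cite{Liu1,Liu2}. All these critical lines come from numerical scans of particular models.

In this work, we treat the EMDf class as a whole. We show that the massless transition cannot become continuous at any $\mu_B$. We then expand in the determinant coupling, without assuming weak back-reaction, and solve for the critical surface. This gives a bound on its shape, a criterion for the existence of the tricritical point, and the connection to the CEP.

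Several ingredients are known. Black-hole mass functionals appear in Refs.~\cite{LNW,HS}, and Landau expansions about holographic zero modes in Refs.~\cite{Herzog,ILM}. Mean-field Columbia plots were studied in Refs.~\cite{GGP,PR}, the related Potts problem in Ref.~\cite{SF}, and soft-wall critical exponents in Ref.~\cite{Chen}. To our knowledge, the back-reacted EMDf coefficients, the closed form of the critical line, the bound and the criterion are new.

\textit{The EMDf system with general couplings}. We consider
\begin{align}
S&=\frac{1}{2\kappa^2}\int d^5x\sqrt{|g_5|}\Big[R-\omega F_{ab}F^{ab}-\tfrac43(\partial\phi)^2-\tfrac12Z\sum_i(\partial\chi_i)^2-U\Big],\notag\\
U&=V_E+\tfrac12M\sum_i\chi_i^2+\gamma\,C\chi_u\chi_d\chi_s+\tfrac14\Lambda\sum_i\chi_i^4 ,
\end{align}
with $i=u,d,s$. Here $V_E,M,\omega,Z,C,\Lambda$ are smooth functions of $\phi$, and the last four are positive. In the ultraviolet $V_E=-12-4\phi^2+\cdots$, $Z(0)=1$ and $M(0)=-3$. The model of Ref.~\cite{Shen} has $Z=e^\phi$ and $(M,C,\Lambda)=e^{7\phi/3}(-3-\Phi,\,2^{-3/2},\,\lambda)$.

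The map $\chi_s\to-\chi_s$ sends $(\gamma,m_s)$ to $(-\gamma,-m_s)$, so the two signs of $\gamma$ differ by a vacuum angle $\pi$. At $\theta=0$ the determinant and the masses favor the same alignment. We therefore take $m_i\ge0$ and $\gamma<0$, as in Refs.~\cite{Chen,Liu1,Liu2}.

We use the area coordinate,
\begin{equation}
ds^2=-Ne^{-2\delta}dt^2+\frac{dr^2}{N}+r^2d\vec x^{\,2},
\end{equation}
with $N(r_h)=0$, and with $\delta\to0$, $r\phi\to p_1$, $r\chi_i\to m_i$ at the boundary. On bulk fields a prime denotes $r\partial_r$, and $\int$ denotes $\int_{r_h}^\infty dr/r$. Gauss's law, $\omega r^3e^\delta F_{rt}=\kappa^2n/2$, introduces the baryon density $n$. Define
\begin{equation}
w=r^4e^{-\delta},\quad Y=r^2Ne^{-\delta},\quad K=\tfrac43\phi'^2+\tfrac12Z\sum_i\chi_i'^2,\quad U_n=U+\frac{\kappa^4n^2}{2\omega r^6}.
\end{equation}
The $tt$ and $rr$ Einstein equations are then
\begin{equation}\label{con}
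\delta'=-K/3,\qquad Y'=-wU_n/3 .
\end{equation}

\textit{Free energy and variational scheme}. Equations~\eqref{con} can be integrated for arbitrary scalar profiles. The renormalized energy density is $2\kappa^2\varepsilon=\lim_{r\to\infty}r^4(W-6\sqrt N/r)$, where $W=6+\frac43\phi^2+\frac12\sum\chi_i^2+\cdots$ is the usual counterterm. Multiplying by $(W+6\sqrt N/r)/12\to1$ gives
\begin{equation}\label{F}
\mathcal E\equiv2\kappa^2\varepsilon=\int wU_n+\frac{r^4W^2}{12}\Big|_{\infty},\qquad
\mathcal F=\mathcal E-2\kappa^2(Ts+\mu_Bn),
\end{equation}
where $s=2\pi r_h^3/\kappa^2$. Both terms of $\mathcal E$ are taken at a common cutoff, where $\delta=0$. The metric has been eliminated exactly, so $\mathcal F$ depends only on $(\phi,\chi_i,s,n)$. As usual, we identify equilibrium with its minimum over homogeneous configurations.

Let $K$ and $U_n$ change by $K_1+K_2$ and $U_1+U_2$ at first and second order, at fixed $s$, $n$ and sources. We expand $e^{-\delta}$, use $wU_n=-3Y'$, and integrate by parts with $Y(r_h)=0$. The first and second variations of the bulk term are
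\begin{equation}\label{var}
\int(YK_1+wU_1),\qquad \int\big(YK_2+wU_2-\tfrac13K_1J\big),
\end{equation}
where $J'=YK_1+wU_1$ and $J(r_h)=0$. The first gives the scalar field equations, with its boundary term cancelled by the counterterm. Varying $s$ and $n$ gives $4\pi T=e^{-\delta}\partial_rN|_{r_h}$ and $\mu_B=\int_{r_h}^\infty F_{rt}\,dr$. The stationary points of $\mathcal F$ are thus the fully back-reacted black holes.

\textit{Chiral transition near the massless limit}. At $m_i=0$ there is a symmetric branch with $\chi_i=0$. It becomes unstable at a temperature $T_0(\mu_B)$, where
\begin{equation}\label{zero}
(YZ\psi')'=wM\psi,\qquad r^3\psi\to1,
\end{equation}
has a regular nodeless solution. On that background define
\begin{equation}\label{coef}
c=-\gamma\int wC\psi^3,\qquad \lambda_1=\int w\Lambda\psi^4 .
\end{equation}

Our first result needs no small parameter. \emph{For every $\gamma\neq0$, every $\mu_B$ and $T>0$, the massless equilibrium state cannot pass continuously from the symmetric branch to a broken one.}

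Suppose it did. By continuity, the symmetric solution at the transition would minimize $\mathcal F$. Since a branch bifurcates from it, the linearized $\chi$ equation would have a normalizable zero mode. At a minimum this is the lowest Sturm--Liouville mode, so $\psi>0$ and $c\ne0$. Now take $\chi_i=\sigma\psi$ for all three flavors, with $\phi,s,n$ unchanged. Equations~\eqref{var} and \eqref{zero} give $\Delta\mathcal F=-c\sigma^3+O(\sigma^4)$. This is negative for one sign of small $\sigma$, a contradiction.

This is Landau's cubic criterion~\cite{PW}. The bulk adds the fact that the cubic coefficient cannot vanish at any density.

To find the size and shape of the corner, we assume the following at $(T_0(\mu_B),\mu_B)$ for $\gamma=m_i=0$:
\begin{itemize}
\item[(i)] The lowest mode crosses zero transversally. That is, $\alpha=\int(YZ\psi'^2+wM\psi^2)$, evaluated on neighboring symmetric backgrounds, behaves as $\alpha_T(T-T_0)$ with $\alpha_T>0$.
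\item[(ii)] The second variation of $\mathcal F$ in $(\phi,s,n)$ is positive definite.
\item[(iii)] Solutions at a finite distance from this one have higher $\mathcal F$.
\end{itemize}
Condition (iii) serves only to identify the nearby solutions with the equilibrium states.

By (i) and (ii), the only soft modes are the amplitudes in $\chi_i=\sigma_i\psi$. Lyapunov--Schmidt reduction~\cite{GS}, which is the implicit function theorem applied to all other modes, gives a smooth function of the $\sigma_i$. It is invariant under flavor permutations and under $(\sigma_i,m_i,\gamma)\to-(\sigma_i,m_i,\gamma)$ for any one $i$. At $m_i=0$ its quadratic term is independent of $\gamma$, which enters only through a cubic vertex. Counting $\sigma_i\sim\gamma$, $T-T_0\sim\gamma^2$ and $m_i\sim\gamma^3$, its $\sigma$-dependent part is therefore
\begin{equation}\label{L}
\mathcal F=\frac\alpha2|\sigma|^2-c\,\sigma_u\sigma_d\sigma_s+\frac{\lambda_1}4\sum_i\sigma_i^4+\frac{\lambda_2}4|\sigma|^4-2\sum_im_i\sigma_i+O(\gamma^6).
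\end{equation}
The coefficients $\alpha,c,\lambda_1$ follow directly from Eq.~\eqref{var}. The mass term is the boundary term $YZ(m_i/r)\sigma_i\psi'\to-3m_i\sigma_i$, plus $m_i\sigma_i$ from the counterterm.

All back-reaction at this order is contained in $\lambda_2$. To compute it, shift $\phi$ by $|\sigma|^2\eta$ with $\eta=O(r^{-3})$, at fixed $s$ and $n$. The background equation and Eq.~\eqref{zero} give $J=|\sigma|^2Y(\frac83\phi'\eta+\frac12Z\psi\psi')$. The second variation in Eq.~\eqref{var} then contributes $|\sigma|^4I[\eta]$, with
\begin{align}
I[\eta]=\int\Big[&\tfrac43Y\eta'^2+\tfrac12w\,\partial_\phi^2U_n\,\eta^2+\tfrac12\eta\big(Y\partial_\phi Z\,\psi'^2+w\,\partial_\phi M\,\psi^2\big)\notag\\
&-\tfrac13Y\big(\tfrac83\phi'\eta'+\tfrac12Z\psi'^2\big)\big(\tfrac83\phi'\eta+\tfrac12Z\psi\psi'\big)\Big].
\end{align}
Next let $(s,n)$ shift by a vector $\xi$. This adds $\frac12\xi\cdot H\xi+\frac12|\sigma|^2\xi\cdot\nabla\alpha$, where $H$ is the Hessian of $\mathcal E(s,n)$ on the symmetric branch and $\nabla=(\partial_s,\partial_n)$. Minimizing over $\eta$ and $\xi$ gives
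\begin{equation}\label{l2}
\lambda_2=4\min_\eta I[\eta]-\tfrac12\nabla\alpha\cdot H^{-1}\nabla\alpha .
\end{equation}
This is independent of $\gamma$, $C$ and $\Lambda$. Every coefficient in Eq.~\eqref{L} thus follows from linear problems on the symmetric branch, with no scan over masses.

In a probe model the background is fixed and $\lambda_2=0$. Condition (ii) is then empty. Condition (iii) holds automatically, because at $T_0$ and $\gamma=0$ the functional is a nonnegative quadratic form plus a positive quartic term.

\textit{Solving the Columbia plot}. Define the $\mu_B$-dependent quantities
\begin{equation}
g=\frac{\lambda_2}{\lambda_1},\qquad m_0=\frac{c^3}{2\lambda_1^2},\qquad b=\lambda_1+3\lambda_2 .
\end{equation}
In this section $b>0$, that is $g>-1/3$, so that the transition at $\gamma=0$ is continuous.

Our main result is the following. Let $v(\tau)$ be the positive root of the quadratic
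\begin{equation}\label{Q}
Q(v)=[3+\tau+g(4+\tau)]v^2+[\tau^2-2\tau+2+g(4+\tau^2)]v-[4+\tau+2g(4+2\tau-\tau^2)],
\end{equation}
and put
\begin{equation}
B=v+g(2+v),\qquad \Delta=2(1-v)+(2+\tau)B .
\end{equation}
\emph{To leading order in $\gamma$, the critical surface in the wedge $0<m_l\le m_s$ is}
\begin{equation}\label{line}
\boxed{\ \frac{m_l}{m_0}=\frac{\tau^{5/2}B}{\Delta^3},\qquad \frac{m_s}{m_0}=\frac{2v-\tau}{\Delta^2}-\frac{2v^2B}{\Delta^3},\qquad \tau_0<\tau\le1 .\ }
\end{equation}
\emph{At each $\mu_B$ this is a simple arc. The transition near $T_0$ is of first order on the side of the origin and is a crossover on the other side.} The lower limit is $\tau_0=0$ for $g\ge g_*$ and $\tau_0=-4(1+5g+5g^2)/(1+g)^2$ for $g<g_*$, where
\begin{equation}
g_*=-\frac{5-\sqrt5}{10}\simeq-0.276 .
\end{equation}
The critical temperature is
\begin{equation}\label{Tc}
T_c=T_0+\frac{c^2}{\lambda_1\alpha_T}\Big[\frac2\Delta-\frac{3(1+g)v^2+4gv+2g\tau}{\Delta^2}\Big].
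\end{equation}
The Appendix proves these statements for the global minimum of the quartic potential~\eqref{L}. Relative corrections to the intercepts below are $O(\gamma^2)$.

At $\tau=1$ one has $v=1$ and recovers the familiar mean-field expression
\begin{equation}\label{mc}
m_c=\frac{m_0}{27(1+3g)^2}=\frac{c^3}{54\,b^2}.
\end{equation}
The other end of the arc depends on the back-reaction. For $g>g_*$ it is a tricritical point, located at
\begin{equation}\label{tri}
m_s^{\rm end}=m_0\,y^2(1+y),\qquad g=\frac{1-y-3y^2}{2y(3+4y)},\qquad 0<y<\frac{1+\sqrt5}2 .
\end{equation}
For $-1/3<g<g_*$ \emph{there is no tricritical point}. The arc reaches $m_l=0$ at an ordinary critical point inside the chirally broken phase, at
\begin{equation}\label{ising}
m_s^{\rm end}=m_0\Big(\frac{1+2g}{1+3g}\Big)^2 .
\end{equation}
A similar splitting of a tricritical point is known in metamagnets~\cite{KC}.

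The scale $m_0$ cancels in the ratio $\mathcal R=m_s^{\rm end}/m_c$:
\begin{equation}
\mathcal R=\frac{27(1+y)(3+3y-y^2)^2}{4(3+4y)^2}\quad(g\ge g_*),\qquad \mathcal R=27(1+2g)^2\quad(g\le g_*).
\end{equation}
The second expression increases from $3$ to $27/5$. The first equals $27/4$ at $y=0$ and $27/5$ at $y=(1+\sqrt5)/2$. Its $y$-derivative has the sign of $3+3y-11y^2-12y^3$, whose only positive root is $y\simeq0.514$. There $\mathcal R\simeq7.316$. Hence, in the limit of weak determinant coupling,
\begin{equation}\label{bound}
\boxed{\ 3<m_s^{\rm end}/m_c<7.32\ }
\end{equation}
for all coupling functions and all $\mu_B$ at which (i)--(iii) and $b>0$ hold. Representative values are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline\hline
$g$ & $m_c/m_0$ & $m_s^{\rm end}/m_0$ & $\mathcal R$ & end of the arc\\
\hline
$0$ & $0.0370$ & $0.270$ & $7.30$ & tricritical\\
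$-3/14$ & $0.290$ & $2$ & $6.89$ & tricritical\\
$g_*$ & $1.27$ & $6.85$ & $5.40$ & borderline\\
$-3/10$ & $3.70$ & $16$ & $4.32$ & ordinary critical\\
\hline\hline
\end{tabular}
\caption{Intercepts of the critical line, from Eqs.~\eqref{mc}--\eqref{ising}.}\label{tab}
\end{table}

In the probe limit $y=(\sqrt{13}-1)/6$, and we obtain two pure numbers:
\begin{equation}\label{probe}
\frac{m_s^{\rm end}}{m_c}=\frac{11+\sqrt{13}}2\simeq7.30,\qquad
\frac{T_c(\tau=0)-T_0}{T_c(\tau=1)-T_0}=\frac{\sqrt{13}-1}2\simeq1.30 .
\end{equation}
These can be tested against published numerics. Reference~\cite{Chen} gives $T_0=151.5$~MeV, a flavor-symmetric critical point at $(m_c,T)=(36.87,188.8)$~MeV, and a tricritical point at $(m_s,T)=(290,205.3)$~MeV. The two ratios are $7.87$ and $1.44$. They exceed the limiting values by $8\%$ and $11\%$, although the coupling there is strong enough to raise the critical temperatures $25$--$36\%$ above $T_0$.

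The results also decide whether a corner exists in the probe models of Refs.~\cite{Liu1,Liu2}. All anomaly profiles in Ref.~\cite{Liu1} have one sign, so $c\ne0$. In Ref.~\cite{Liu2} the additional singlet field is constant on the symmetric branch and first affects $\mathcal F$ at order $\sigma^6$, so again $c\ne0$. None of these models can have a continuous massless three-flavor transition.

Equation~\eqref{mc} shows how a scan can miss the corner. The cubic and quartic bulk couplings of Ref.~\cite{Liu2} have magnitudes $0.049$ and $117$. They give $m_c$ a prefactor $1.6\times10^{-10}$, which multiplies a ratio of zero-mode integrals set by the thermal scale.

\textit{Critical surface at finite density}. Equations~\eqref{line} and \eqref{Tc} locate the CEP for given small masses: it lies at the $\mu_B$ where the arc passes through those masses. Since $c(\mu_B)>0$, the corner may shrink with density but cannot close.

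Equation~\eqref{l2} contains a mechanism for growth that probe models lack. The symmetric branch is an Einstein--Maxwell--Dilaton black hole, which can have spinodals and a critical point of its own~\cite{DGR}. Suppose the line $T_0(\mu_B)$ approaches a regular solution at which $H$ has a null vector not orthogonal to $\nabla\alpha$. The second term of Eq.~\eqref{l2} then tends to $-\infty$. The first is at most $4I[0]$, and $\lambda_1$ stays finite. If $b>0$ at $\mu_B=0$, it must therefore vanish at some $\mu_*$ before that solution is reached. If also $g>g_*$ at $\mu_B=0$, the tricritical point is lost before $\mu_*$. These are statements about equilibrium as long as (iii) holds.

Near any zero of $b$ the expansion must be reorganized. The quartic terms in Eq.~\eqref{L} can be written as
\begin{equation}
\frac b{12}|\sigma|^4+\frac{\lambda_1}4\sum_i\Big(\sigma_i^2-\frac{|\sigma|^2}3\Big)^2 .
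\end{equation}
Count $\sigma_i\sim\epsilon$, $b\sim\epsilon^2$, $\gamma\sim\epsilon^3$, $\alpha\sim\epsilon^4$ and $m_i\sim\epsilon^5$. The second term is the only one of order $\epsilon^4$, so it enforces $\sigma_i=\sigma[1+O(\epsilon^2)]$. With $\bar m=(m_u+m_d+m_s)/3$,
\begin{equation}
\frac{\mathcal F}3=\frac\alpha2\sigma^2-\frac c3\sigma^3+\frac b4\sigma^4+\frac{\lambda_6}6\sigma^6-2\bar m\sigma+O(\epsilon^8).
\end{equation}
We assume that the sixth-order coefficient $\lambda_6$, which we do not compute, is positive.

Stationarity gives $\alpha=2\bar m/\sigma+c\sigma-b\sigma^2-\lambda_6\sigma^4$. The transition is of first order exactly when this function of $\sigma>0$ is not monotonic, that is, when
\[
2\bar m<\max_{\sigma>0}\,(c\sigma^2-2b\sigma^3-4\lambda_6\sigma^5).
\]
The maximum lies at the unique positive root of $10\lambda_6\sigma^3+3b\sigma=c$. The critical surface is therefore
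\begin{equation}\label{wing}
\bar m=\frac{c\sigma^2}6+\frac{4\lambda_6\sigma^5}3,\qquad
b(\mu_C)=\frac c{3\sigma}-\frac{10\lambda_6\sigma^2}3,\qquad
T_C=T_0(\mu_C)+\frac{c\sigma+5\lambda_6\sigma^4}{\alpha_T}.
\end{equation}
At fixed $\mu_B$ it is the straight line $2m_l+m_s=\text{const}$, which has the limiting ratio $\mathcal R=3$.

For small $\sigma$, Eq.~\eqref{wing} reduces to Eq.~\eqref{mc}. For large $\sigma$ it gives $\bar m\propto(-b)^{5/2}$, the known trajectory of a CEP leaving a tricritical point~\cite{SRS,HI}. In between, $\bar m$ increases and $b$ decreases monotonically. When $b$ decreases through zero, the boundary of the Columbia corner and the finite-density CEPs thus form one smooth surface, on which $\mu_C$ rises with the mean quark mass.

\textit{Conclusion and discussion}. We have reduced the light-quark phase structure of the back-reacted EMDf system, at weak determinant coupling, to a mass scale $m_0(\mu_B)$ and a shape parameter $g(\mu_B)$. The critical surface is Eq.~\eqref{line}, and it continues into the CEP line through Eq.~\eqref{wing}. The absence of a continuous massless transition holds at any nonzero coupling. A strictly second-order three-flavor transition in QCD would therefore require a determinant coupling that vanishes or changes sign, or corrections beyond classical gravity.

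The bound~\eqref{bound} turns a limit on one intercept into a limit on the other. A model in this regime that respects $m_c\lesssim m_s^{\rm phy}/270$ must have $m_s^{\rm end}\lesssim0.027\,m_s^{\rm phy}$.

The intercepts of Ref.~\cite{Shen} have the ratio $27$, so they do not describe a corner of this kind. The sign of the coupling may be responsible: Eq.~(5) and Table~I of that paper, as printed, have $\gamma=+1.7$, which corresponds to $\theta=\pi$. For $\gamma>0$ and $m_i=0$, a solution with three positive profiles is never the equilibrium state. Reversing $\chi_s$ leaves $w$ unchanged and lowers $U$ in Eq.~\eqref{F}. We cannot tell whether the printed sign was used in their computation, or whether their fit lies outside our expansion for another reason.

Our results have definite limits. The closed forms are asymptotic in the determinant coupling and, with back-reaction, conditional on (i)--(iii). They have the mean-field character of classical gravity. We have not evaluated Eqs.~\eqref{coef} and \eqref{l2} on a lattice-calibrated background, and we give no new location for the CEP at physical masses. Evaluating them along $T_0(\mu_B)$ would show which of the regimes found here a calibrated model realizes.

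\textit{Appendix: derivation of the critical line}. Set $\sigma_i=(c/\lambda_1)x_i$, $h_i=m_i/m_0$, $a=\alpha\lambda_1/c^2$ and $\rho=|\bm x|^2$. Equation~\eqref{L} becomes $(c^4/\lambda_1^3)[f+O(\gamma^2)]$, with
\begin{equation}
f=\tfrac12a\rho+\tfrac14g\rho^2-x_1x_2x_3+\tfrac14\sum_ix_i^4-\sum_ih_ix_i .
\end{equation}
We follow the global minimum as $a$ varies. A dot denotes $d/d\rho$.

\emph{1. There is a single branch.} Let all $h_i>0$, and minimize $f$ on a sphere of fixed $\rho$. A minimizer has $x_i\ge0$, since otherwise taking absolute values lowers $f$. It satisfies
\begin{equation}\label{stat}
\nu x_i+x_i^3-x_jx_k=h_i
\end{equation}
for a multiplier $\nu$, with $i,j,k$ distinct. This excludes $x_i=0$. With $D=x_1x_2x_3$,
\begin{equation}\label{nu}
\nu=D/x_i^2+h_i/x_i-x_i^2 .
\end{equation}

Treat $D>0$ as a free parameter. The right side of Eq.~\eqref{nu} decreases from $+\infty$ to $-\infty$ in $x_i$. So $(D,\nu)$ fix the $x_i$, ordered like the $h_i$, and the value of $\rho$ fixes $\nu(D)$. Differentiating gives
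\[
d\ln x_i=\frac{dD-x_i^2d\nu}{\beta_i},\qquad \beta_i=2D+h_ix_i+2x_i^4>2D .
\]
The condition $d\rho=0$ is the normal equation of a least-squares problem for $k=d\nu/dD$. Hence
\begin{equation}
\frac{d\ln(x_1x_2x_3)}{dD}=\min_k\sum_i\frac{(1-kx_i^2)^2}{\beta_i}<\frac1D ,
\end{equation}
where the inequality follows by choosing $k=1/\max_ix_i^2$. The equation $x_1x_2x_3=D$ therefore has only one root, and it is simple.

The positive solutions of Eq.~\eqref{stat} thus form one analytic curve $\bm x(\rho),\nu(\rho)$, independent of $a$ and $g$. Along it $\dot f=(a+g\rho-\nu)/2$. If $\dot\nu\le g$ everywhere, $f$ is strictly convex in $\rho$ and its minimum moves continuously with $a$. If $\dot\nu>g$ somewhere, the minimum must jump over that interval as it runs from $\rho=0$ to $\infty$. So
\begin{equation}
\text{first order}\iff G(h)\equiv\sup_\rho\dot\nu>g .
\end{equation}

\emph{2. Derivatives along the branch.} Let $0<h_l\le h_s$, so that $\bm x=(x,x,y)$ with $x\le y$. Eliminating $\nu$ gives
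\[
h_ly/x+y^2+y^3-x^2(1+y)=h_s .
\]
The left side decreases in $x$, and its $y$-derivative on the curve is $(h_s+x^2)/y+y+2y^2>0$. Thus $\dot{\bm x}$ is a positive multiple of $\ell=(1,1,t)$ with $t>0$.

Put $a=\nu-g\rho$, so that $\nabla f=0$ along the branch. One differentiation gives $f''\dot{\bm x}=(g-\dot\nu)\bm x$. Where $\dot\nu=g$, the vector $\ell$ is therefore null. With $p=2x+ty$, this reads
\begin{equation}\label{null}
\nu+3x^2-y-tx+2gpx=0,\qquad (\nu+3y^2)t-2x+2gpy=0 .
\end{equation}
Conversely, a null vector $(1,1,t)$ with $t>0$ forces $\dot\nu=g$. It is parallel to $\dot{\bm x}$, because the Hessian does not vanish on the plane $x_1=x_2$:
\begin{equation}\label{f33}
f_{33}=(h_s+x^2)/y+2(1+g)y^2>0 .
\end{equation}
A second differentiation shows that $\ddot\nu$ is a negative multiple of
\begin{equation}\label{f3}
f'''(\ell,\ell,\ell)=6\,[\,2x+t^3y+gp(2+t^2)-t\,].
\end{equation}
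If this vanishes, a third shows that $\dddot\nu$ is a negative multiple of
\begin{equation}\label{f4}
f_4=f''''(\ell,\ell,\ell,\ell)-3f'''(\ell,\ell,e_3)^2/f_{33},\qquad e_3=(0,0,1).
\end{equation}

\emph{3. All solutions of $\dot\nu=g>-1/3$, $\ddot\nu=0$.} Set $\tau=t^2$ and $v=ty/x$. The vanishing of Eq.~\eqref{f3} gives $x=t/\Delta$ and $y=v/\Delta$, where $\Delta=2+\tau v+g(2+\tau)(2+v)$ as in the text. Eliminating $\nu$ from Eq.~\eqref{null} gives
\[
(v+\tau-2)\Delta+3v^2-3\tau+2g(2+v)(v-\tau)=0,
\]
which is $Q(v)=0$. Equation~\eqref{stat} and $a=\nu-g\rho$ then give Eqs.~\eqref{line} and \eqref{Tc}. The range of $\tau$ follows from four identities:
\begin{align}
Q(t)&=(t+2)(t-1)\,[t^3+2+g(t^3+2t^2+4)],\label{i1}\\
\tau^2Q(1/\tau)&=(1-\tau)(1+2\tau)\,[3+g(4+\tau-\tau^2)],\label{i2}\\
Q(1)&=(1-\tau)(1-\tau-3g\tau),\label{i3}\\
Q(v)&=6v-v^2-4-\tau+B\,[(4+\tau)v-4-2\tau+\tau^2].\label{i4}
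\end{align}

The bracket in Eq.~\eqref{i1} exceeds $\frac23(t^3-t^2+1)>0$. For $v\ge1$ one also has $\partial_vQ>\frac23(6-\tau+\tau^2)>0$. So for $\tau>1$ there is no root with $v\ge t$, which $y\ge x$ requires. For $\tau\le1$ the leading coefficient of $Q$ is positive and $Q(0)<0$. There is exactly one positive root, and Eqs.~\eqref{i1} and \eqref{i2} place it in
\begin{equation}\label{range}
\sqrt\tau\le v\le1/\tau .
\end{equation}

Positivity of $x$ and $h_l$ requires $\Delta>0$ and $B>0$. Both are automatic for $g\ge0$. For $g<0$, $B>0$ means $v>v_0=-2g/(1+g)$. By Eq.~\eqref{i4} this is equivalent to $\tau>6v_0-v_0^2-4$, which gives $\tau_0$. Equation~\eqref{i3} gives $v\le1$, and then $\Delta=2(1-v)+(2+\tau)B>0$.

Conversely, each $\tau\in(\tau_0,1]$ gives $0<x\le y$ and $h_l>0$. Since $h_i/x_i=\nu+x_i^2-D/x_i^2$ increases with $x_i$, also $h_s\ge h_l$. By steps 1 and 2, the point lies on the branch and has $\dot\nu=g$, $\ddot\nu=0$.

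\emph{4. Each solution is a strict local maximum of $\dot\nu$.} Put $E=\Delta-2gv=2+4g+\tau B$ and $L=(1+g)v+2B$. Then
\[
f_{33}=\frac{2E}{\Delta^2},\qquad f'''(\ell,\ell,e_3)=-\frac{2(E-\tau L)}\Delta,\qquad f''''(\ell,\ell,\ell,\ell)=6[2+\tau^2+g(2+\tau)^2],
\]
and Eq.~\eqref{f4} becomes
\begin{equation}
f_4=\frac{6\tau}E\Big\{5BE+\tau\big[(1+g)E-L^2\big]\Big\}.
\end{equation}
Equation~\eqref{f33} gives $E>(1+g)v^2$. The braces therefore exceed
\[
B\big[5E-4\tau\big((1+g)v+B\big)\big]=B\,[10+20g+2g\tau-3(1+g)\tau v]\ge B\,(7+17g+2g\tau)>0 .
\]
Here we used Eq.~\eqref{range}, $\tau\le1$ and $g>-1/3$. Hence $\dddot\nu<0$.

\emph{5. The maximum is unique and global.} Consider a point with $\dot\nu=-1/3$, and apply step 2 with $g=-1/3$. Equation~\eqref{null} gives
\[
\tfrac13t(5x^2-7y^2)+\tfrac23(2-t^2)xy+(2-t^2)x-ty=0 .
\]
For $t>1$ and $y\ge x$, the first two terms have a negative sum, and so do the last two. Hence $t\le1$. Also $h_l=x^2[t-\frac23(x-ty)]>0$. It follows that
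\[
\tfrac16f'''(\ell,\ell,\ell)=\tfrac23(1-t^2)(x-ty)-t<0,
\]
so $\ddot\nu>0$. Thus $\dot\nu$ can cross $-1/3$ only upward, and at most once.

As $\rho\to0$, $\nu\to+\infty$, so $\dot\nu$ starts below $-1/3$. As $\rho\to\infty$, the quartic term forces $x_i^2/\rho\to1/3$, and summing Eq.~\eqref{nu} gives $\nu+\rho/3\simeq\sqrt{\rho/3}$. So $\dot\nu$ does cross $-1/3$, and it cannot keep increasing afterwards. Beyond the crossing, every stationary point of $\dot\nu$ is a strict maximum by step 4. There is therefore exactly one, and its value is $G(h)$.

It follows that $G$ is smooth and that its level set $G=g$ is exactly the curve~\eqref{line}. The curve is simple, because $h$ determines the maximum and hence $\tau$. It joins the axis to the diagonal and cuts the wedge in two. On the diagonal $1+3G=(27h)^{-1/2}$, so $G>g$ on the side of the origin.

\emph{6. The axis $h_l=0$.} Define $y_0>0$ by $h_s=y_0^2(1+y_0)$. For $\rho\le y_0^2$ the minimizer has $x=0$, with $\nu=h_s/y-y^2$ and $\dot\nu<-1$. For $\rho>y_0^2$ that point is unstable, since $\nu<y$. Equation~\eqref{stat} then gives $x^2=y^2-h_sq$ and $\nu=y-x^2$, where $q=1/(1+y)$ and $y>y_0$. Therefore
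\begin{equation}
\frac1{\dot\nu+1/2}=6-6q+2h_sq^3,\qquad 0<q\le\frac1{1+y_0}.
\end{equation}

If $y_0^2\le1+y_0$, the right side is smallest at the onset $y=y_0$ of the light condensate. Then $G=(1-y_0-3y_0^2)/[2y_0(3+4y_0)]$, and $G=g$ is the tricritical condition~\eqref{tri}. Otherwise it is smallest at $q=h_s^{-1/2}$, where $x\ne0$. Then $G=-\frac12+(6-4h_s^{-1/2})^{-1}$, which gives Eq.~\eqref{ising}. The two cases meet at $y_0=(1+\sqrt5)/2$, where $G=g_*$.

On the axis and on the diagonal, $G$ has a strictly negative derivative with respect to the mass. The smooth $O(\gamma^2)$ correction to $f$ therefore shifts both intercepts by a relative amount $O(\gamma^2)$.

\end{document}
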